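\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathcal Z}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator*{\osc}{osc}

\title[Partial regularity with arbitrary sensitivity]{Partial Regularity for the Chemotaxis--Stokes System with Arbitrary Tensor-Valued Sensitivity in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional chemotaxis--Stokes system with an arbitrary bounded matrix-valued sensitivity and an arbitrary nonnegative consumption rate. No entropy inequality is known in this generality. For data of any size, we prove that the singular set at the first blow-up time has zero one-dimensional Minkowski content, and hence zero one-dimensional Hausdorff measure. We also prove an $\varepsilon$-regularity criterion whose only smallness assumption concerns the cell mass at one time and one scale. It implies that a solution of mass $M$ cannot blow up after time $CM^2$. Whether blow-up occurs before that time is not decided here.

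The proof has three parts. A weak Harnack inequality shows that concentrated consumption releases cells. A multiscale covering shows that a fixed fraction of these cells escapes recapture. Finally, in three dimensions the released mass scales like a length, so a concentration pays a fixed amount of mass per unit distance travelled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Chemotaxis--fluid models}
Tuval et al.\ \cite{Tuval} described aerobic bacteria in water by coupling chemotaxis and oxygen consumption to an incompressible fluid. In their model the sensitivity and the consumption rate depend on the oxygen level. Xue--Othmer \cite{XO} showed that the sensitivity of cells swimming near a surface is a matrix. With Stokes flow one obtains
\begin{equation}\label{sys}
\begin{cases}
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
c_t+u\cdot\nabla c=D\Delta c-nf(c),\\
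u_t-\Delta u+\nabla\pi=nF,\qquad \nabla\cdot u=0.
\end{cases}
\end{equation}
Here $n$ is the cell density, $c$ the signal, $u$ the velocity, $F$ a prescribed force, and $D>0$.

\subsection{Large data and structural conditions}
For $S=I$, $f(c)=c$ and $D=1$, Shi--Wang--Yang proved global regularity in $\R^3$ \cite{SWY1}. They then treated the fluid-free system in bounded domains of any dimension \cite{SWY2}. Both proofs use a cancellation between the entropy of $n$ and the Fisher information of $c$, which requires a structural relation between $S$ and $f$. Ahn--Kang--Lee \cite{AKL} removed this relation for scalar sensitivities in the plane, where the mass is scale invariant.

In three dimensions the mass is supercritical. For general $S$, the available results give generalized solutions of the fluid-free system \cite{W1}, bounded weak solutions under porous medium diffusion \cite{W2}, and classical solutions for small data \cite{CL}.

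\subsection{Partial regularity}
Caffarelli--Kohn--Nirenberg \cite{CKN} proved that the singular set of a suitable weak Navier--Stokes solution has zero one-dimensional parabolic Hausdorff measure. For the chemotaxis--Navier--Stokes system, Chen--Li--Wang \cite{CLW} obtained zero $5/3$-dimensional measure at the first blow-up time. Further bounds on the singular set and the singular times are in \cite{CLWW,Fuest}. These works also rest on the entropy structure.

\subsection{The regularity question and the main results}
We address the following question.
\begin{quote}\itshape
How much regularity does signal consumption enforce in three dimensions when the sensitivity is arbitrary?
\end{quote}
Consider \eqref{sys} in $\R^3$. For some $0<\vartheta<1$, assume
\begin{equation}\label{data}
\begin{gathered}
0\le n_0,c_0\in C_b^{2+\vartheta},\qquad 0<M:=\int_{\R^3}n_0<\infty,\qquad A:=\|c_0\|_\infty,\\
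u_0\in H^4,\qquad\nabla\cdot u_0=0,\qquad F\in W^{3,\infty}.
\end{gathered}
\end{equation}
Let $S\in C_b^2(\R^3\times[0,N]\times[0,A];\R^{3\times3})$ for every $N$, let $f\in C^1([0,A])$, and assume
\begin{equation}\label{coef}
|S|\le K,\qquad f\ge0,\qquad f(0)=0 .
\end{equation}
Unless indicated otherwise, constants depend only on the scale-invariant quantities
\[
D,\quad K,\quad A,\quad\|f\|_\infty,\quad \|u_0\|_3+M\|F\|_\infty ,
\]
none of which is assumed small. Let $T$ be the maximal existence time of the classical solution, and put $Q_r^-(t,x)=(t-r^2,t)\times B_r(x)$. If $T<\infty$, the singular set is
\[
\Sigma=\{x:\ n+|\nabla c|+|u|\text{ is unbounded in }Q_r^-(T,x)\text{ for every small }r\}.
\]

\begin{Thm}\label{main}
Assume \eqref{data}--\eqref{coef} and $T<\infty$. Then $\Sigma$ is nonempty and compact. The least number $N(r)$ of balls of radius $r$ covering $\Sigma$ satisfies
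\[
\lim_{r\downarrow0}rN(r)=0 .
\]
In particular, $\mathcal H^1(\Sigma)=0$.
\end{Thm}

\begin{Rem}
The theorem covers rotational, repulsive and sign-changing sensitivities, as well as consumption rates with a cut-off. To our knowledge it is the first bound on the singular set of \eqref{sys} in three dimensions without a structural condition. It is not a global regularity theorem. In the case treated in \cite{SWY1} one has $T=\infty$, but we do not prove this under \eqref{coef} alone.
\end{Rem}

The main step is the following criterion.

\begin{Thm}\label{eps}
Assume \eqref{data}--\eqref{coef}. There are $\varepsilon_*,\kappa_*,C>0$ with the following property. If $0<r^2\le t<T$, $x\in\R^3$ and
\begin{equation}\label{hyp}
\mathcal M:=r^2\bigl(e^{r^2\Delta}n(t)\bigr)(x)
=\frac1{(4\pi)^{3/2}r}\int_{\R^3}e^{-\frac{|x-y|^2}{4r^2}}n(t,y)\,dy\le\varepsilon_*,
\end{equation}
then
\[
r^2n\le C\mathcal M,\qquad r(|\nabla c|+|u|)\le C\qquad\text{in }\overline{Q^-_{\kappa_*r}(t,x)} .
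\]
\end{Thm}

\begin{Rem}
The criterion in \cite{SWY1} requires a space-time $L^p$ norm of $n$, with $p>3/2$, to be small together with norms of the velocity and pressure. Condition \eqref{hyp} involves only a weighted $L^1$ norm of $n$ at the top of the cylinder. Its conclusion extends backward in time.
\end{Rem}

This gives an analogue of Leray's bound \cite{Leray} on the last singular time.

\begin{Cor}\label{leray}
Either $T\le M^2/\varepsilon_*^2$, or $T=\infty$ and
\[
\|n(t)\|_\infty\le CMt^{-3/2},\qquad \|\nabla c(t)\|_\infty+\|u(t)\|_\infty\le Ct^{-1/2}\qquad(t\ge M^2/\varepsilon_*^2).
\]
\end{Cor}

\subsection{Main ideas of the proof}\leavevmode

\smallskip\noindent\textbf{(1) Concentrated consumption releases cells.}
For small $p$, a weighted power $n^p\varphi(c)$ is a supersolution of an equation with small drift. Consumption of critical size at scale $s$ therefore forces $n\gtrsim s^{-2}$ on half of a later cylinder. This represents a mass of order $s$.

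\smallskip\noindent\textbf{(2) The released masses can be added.}
The same cells might be captured and released many times. We select a family of concentrations for which this is rare, proceeding from small scales to large ones. If too many selected concentrations accumulate, the cells they release form a larger concentration, which replaces them.

\smallskip\noindent\textbf{(3) A concentration must come from somewhere.}
A small concentration is always connected to earlier ones. The sizes along a chain that crosses a distance $r$ sum to at least a multiple of $r$. By (2), such a chain leaves a mass of order $r$, contradicting \eqref{hyp}. This is where dimension three enters. At a blow-up time the chains have finite total length, and $\Sigma$ lies in the set of their tips.

\smallskip
The bound on the consumption potential and the use of Gaussian estimates follow \cite{SWY1}. The weighted estimate for a signal of small oscillation goes back to Tao \cite{Tao}. Sublinear functions of $n$ serve as supersolutions in \cite{W1,LW}, and an adjoint comparison is used in the plane in \cite{AKL}. We also borrow the doubling argument of \cite{PQS} and the thin-boundary device of \cite{DM}.

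Section~\ref{s2} contains the basic estimates and Section~\ref{s3} the Harnack inequalities. Section~\ref{s4} proves the escape estimate. Section~\ref{s5} proves $\varepsilon$-regularity, and Section~\ref{s6} completes the proofs.

For $z=(t,x)$ and $z'=(t',x')$, let $d(z,z')=\max\{|x-x'|,|t-t'|^{1/2}\}$, and put
\[
Q_r(z)=\{z':d(z,z')<r\},\qquad Q_r^+(z)=(t+2r^2,t+3r^2)\times B_r(x).
\]
Thus $Q_r(z)$ is centered at $z$. For a vector field $\beta$, set
\[
[\beta]^2=\sup_{z,r}\,r^{-3}\iint_{Q_r(z)}|\beta|^2 .
\]

\section{Local theory and basic estimates}\label{s2}

\subsection{Local construction and stopped solutions}
The contraction argument of \cite[Lemma 2.1 and Appendix A]{SWY1} applies to \eqref{sys}, since the nonlinearities are locally Lipschitz in the same spaces. It gives a unique maximal classical solution with
\[
(n,c,u)\in C\bigl([0,T);(L^1\cap\mathrm{BUC})\times\mathrm{BUC}^1\times(L^2\cap\mathrm{BUC})\bigr).
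\]
We have $n>0$ for $t>0$, $\int n(t)=M$ and $0\le c\le A$. If $T<\infty$, then $n+|\nabla c|+|u|$ is unbounded.

The Oseen kernel is bounded by $C(|x|+\sqrt t)^{-3}$, so
\begin{equation}\label{oseen}
|u(z)|\le|e^{t\Delta}u_0(x)|+C\|F\|_\infty\iint_{0<t'<t}d(z,z')^{-3}n(z')\,dz' .
\end{equation}
Split the integral at $t-t'=\tau$. The recent part has $L^2_x$ norm at most $CM\tau^{1/4}$, and the rest is at most $CM\tau^{-1/2}$. Choosing $\tau$ according to the level gives
\begin{equation}\label{weak3}
\sup_{t<T}\|u(t)\|_{L^{3,\infty}}\le U:=C(\|u_0\|_3+M\|F\|_\infty).
\end{equation}

\begin{Def}
A quadruple $(n,c,u,b)$ on $(t_-,\infty)\times\R^3$ is \emph{admissible} if
\[
n_t+u\cdot\nabla n=\Delta n-\nabla\cdot(nb),\qquad c_t+u\cdot\nabla c=D\Delta c-\mu,\qquad\nabla\cdot u=0
\]
in distributions, where
\[
0\le c\le A,\qquad 0\le\mu\le\|f\|_\infty n,\qquad |b|\le K|\nabla c|,\qquad\|u(t)\|_{L^{3,\infty}}\le U .
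\]
We also require that $n>0$ and $c$ be continuous, that $n,\nabla c,u$ be bounded, that $n\in L^\infty_tL^1_x$ and $\nabla n\in L^2_{\rm loc}$, and that $u=b=0$ for large $t$. These qualitative conditions do not enter any constant. We extend $u,b,\nabla c,\mu$ by zero to $t<t_-$.
\end{Def}

This class is invariant under translation and parabolic scaling. Given $t_1<T$, put $b=S\nabla c$ for $t\le t_1$, and continue the two scalar equations with $u=b=0$ for $t>t_1$. The result is admissible on $(0,\infty)\times\R^3$. We call it the solution \emph{stopped at $t_1$}. Until Section~\ref{back} we work with an arbitrary admissible quadruple.

\subsection{Kernel and signal estimates}
Since $L^{3,\infty}(\R^3)\subset BMO^{-1}$, the following holds for $\partial_t+u\cdot\nabla-D'\Delta$, $D'\in\{1,D\}$, and for its adjoint. The fundamental solution satisfies \cite{QX}
\[
C^{-1}\tau^{-3/2}e^{-C|x-x'|^2/\tau}\le\Gamma(z,z')\le C\tau^{-3/2}e^{-|x-x'|^2/(C\tau)},\qquad\tau=t-t'>0.
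\]
Bounded solutions satisfy the scale-invariant interior H\"older estimate with some exponent $\alpha\in(0,1)$ \cite{SSSZ}. The constants depend only on $D$ and $U$. Hence
\begin{equation}\label{ker}
\Gamma(z,z')\le Cd(z,z')^{-3},\qquad
\osc_{Q_\rho(z)}\Gamma(\cdot,z')\le\frac{C\rho^\alpha}{d(z,z')^{3+\alpha}}\quad\text{if }d(z,z')\ge4\rho,
\end{equation}
and likewise in the second variable. Write $\theta(z,r)=r^{-3}\iint_{Q_r(z)}\mu$.

\begin{Lem}\label{signal}
We have $[\nabla c]\le C$. If $Q_r(z)\subset\{t>t_-\}$ and $0<\rho\le r$, then
\begin{equation}\label{osc}
\osc_{Q_\rho^-(z)}c\le C(\rho/r)^\alpha+Cr^{1/3}\|n\|_{L^3(Q_r^-(z))}.
\end{equation}
If also $\theta(z,s)\le\eta\le1$ for all $s\le r$, then
\begin{equation}\label{grad}
\rho^{-3}\iint_{Q_\rho(z)}|\nabla c|^2\le C\bigl(\eta+(\rho/r)^\alpha\bigr)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
Note that $[u]\le CU$. Testing the signal equation with $c\zeta^2$, for a cutoff $\zeta$, gives $[\nabla c]\le C$. A boundary term at $t_-$ is controlled by $c\le A$.

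By Duhamel's formula, the potential $\Gamma\mu$ is at most $A$. For a cylinder $Q$, the function $w=\Gamma(\mu1_Q)$ thus satisfies $0\le w\le A$, and $c+w$ solves the homogeneous equation in $Q$. Take $Q=Q_r^-(z)$. The H\"older estimate for $c+w$, together with \eqref{ker} and H\"older's inequality for $w$, gives \eqref{osc}.

For \eqref{grad}, take $Q=Q_r(z)$. We may assume $8\rho\le r$. The part of $w$ generated in $Q_{8\rho}(z)$ has integral at most $C\eta\rho^5$ over $Q_{2\rho}(z)$. By \eqref{ker} and a dyadic sum, the remaining part has oscillation at most $C\eta$ there. With $\omega=\eta+(\rho/r)^\alpha$, there is therefore $k\in[0,A]$ such that $\iint_{Q_{2\rho}(z)}|c-k|\le C\omega\rho^5$. Testing with $(c-k)\zeta^2$ yields
\[
\iint_{Q_\rho(z)}|\nabla c|^2\le C\iint_{Q_{2\rho}(z)}\bigl[(c-k)^2(\rho^{-2}+\rho^{-1}|u|)+\mu\bigr]\le C\omega^{1/2}\rho^3 .\qedhere
\]
\end{proof}

\section{Harnack inequalities without entropy}\label{s3}

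\subsection{The adjoint equation with a small drift}
Let $\beta$ be bounded and compactly supported in time, and put
\[
\mathcal L_\beta=-\partial_t-\Delta-(u+\beta)\cdot\nabla .
\]
For $E\subset Q_r^+(z_0)$, let $\psi_E\ge0$ be the bounded solution of $\mathcal L_\beta\psi_E=r^{-2}1_E$ that vanishes for large $t$. It belongs to $W_q^{1,2}$ on finite time strips for all $1<q<\infty$.

\begin{Lem}\label{lin}
For $0<\sigma<3$ there are $\eta_\sigma,b_0,C_0>0$ such that, if $[\beta]\le\eta_\sigma$ and $|E|\ge\frac12|Q_r^+|$, then
\[
\psi_E\ge b_0\ \text{ in }Q_r(z_0),\qquad \psi_E\le C_0\bigl(1+d(\cdot,z_0)/r\bigr)^{-\sigma}\ \text{ everywhere}.
\]
\end{Lem}

\begin{proof}
Let $z_0=0$, $r=1$, $\psi=\psi_E$ and $[\beta]\le1$. Set $w=1+d(\cdot,0)$, $\alpha'=\min\{\alpha/2,3-\sigma\}$ and
\[
\omega(z,\rho)=w(z)^{-\sigma}(\rho/w(z))^{\alpha'} .
\]
Let $G$ be the solution operator of $\mathcal L_0$.

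\smallskip\noindent\textbf{Step 1: A potential estimate.}
Suppose $\iint_{Q_\rho(z)}|h|\le\rho^3\omega(z,\rho)$ whenever $\rho\le w(z)/4$. We claim that
\begin{equation}\label{pot}
|Gh|\le Cw^{-\sigma},\qquad\osc_{Q_\rho(z)}Gh\le C\omega(z,\rho)\quad(\rho\le w(z)/2).
\end{equation}
By covering, $\iint_{s\le w<2s}|h|\le Cs^{3-\sigma}$. Since $0<\sigma<3$, the integral of $d(z,\cdot)^{-3}|h|$ outside $Q_{w(z)/4}(z)$ is at most $Cw(z)^{-\sigma}$. Inside, the annulus of dyadic radius $s$ contributes at most $C\omega(z,s)$. This gives the first bound, and the second for $\rho\ge w(z)/16$. For smaller $\rho$, \eqref{ker} bounds the oscillation by
\[
C\sum_{s\le4\rho}\omega(z,s)+C\sum_{4\rho<s\le w(z)}(\rho/s)^\alpha\omega(z,s)+C(\rho/w(z))^\alpha w(z)^{-\sigma}\le C\omega(z,\rho).
\]

\smallskip\noindent\textbf{Step 2: Absorption.}
Let $X$ be the least constant such that
\[
\rho^{-3}\iint_{Q_\rho(z)}|\nabla\psi|^2\le X^2\omega(z,\rho)^2\qquad(\rho\le w(z)/4).
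\]
Testing with $(\psi-\psi(z))\zeta^2$ and using $[u]+[\beta]\le C$ gives
\begin{equation}\label{cacc}
\rho^{-3}\iint_{Q_\rho(z)}|\nabla\psi|^2\le C\Bigl(\osc_{Q_{2\rho}(z)}\psi+\omega(z,\rho)\Bigr)^2 .
\end{equation}
The drift is bounded and compactly supported in time, so $w^3(\psi+|\nabla\psi|)$ is bounded. This fact for $\rho\le1$, and \eqref{cacc} for $\rho\ge1$, show that $X<\infty$.

Now $\psi=G1_E+G(\beta\cdot\nabla\psi)$. Step 1 applies to $1_E/C$, and by Cauchy--Schwarz it applies to $\beta\cdot\nabla\psi$ with the factor $[\beta]X$. Thus \eqref{cacc} gives $X\le C(1+[\beta]X)$. For small $[\beta]$ we obtain $X\le C$ and $|\psi-G1_E|\le C[\beta]w^{-\sigma}$. The upper bound follows from \eqref{pot}, and the lower bound from the Gaussian lower bound for $G1_E$.
\end{proof}

\subsection{Weighted powers of the density}
Let $a=\nabla\log n$, $g=g(c)$ and $Z=n^qe^{-qg}$. The chain rule gives
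\begin{equation}\label{id}
Z_t+u\cdot\nabla Z-\Delta Z+\nabla\cdot(Z\beta)=qZ(\mathcal Q_q+g'\mu),
\end{equation}
where $\beta=q(b+(D-1)g'\nabla c)$ and
\[
\mathcal Q_q=(1-q)(|a|^2-a\cdot b)+Dg''|\nabla c|^2+qg'\nabla c\cdot\bigl((1+D)a-b-Dg'\nabla c\bigr).
\]
Let $m(z,r)$ be the largest median of $r^2n$ on $Q_r^+(z)$. Each of the sets $\{r^2n\le m\}$ and $\{r^2n\ge m\}$ fills at least half of $Q_r^+(z)$.

\begin{Lem}\label{harn}
There are $p\in(0,\frac12)$ and $C$ such that, if $Q_r(z)\subset\{t>t_-\}$, then
\begin{equation}\label{wh}
\iint_{Q_r(z)}\bigl(r^{-2}n^p+\mu^{1+p}\bigr)\le C\,m(z,r)^p\,r^{3-2p},
\end{equation}
and for $t-r^2<s<s'<t+r^2$,
\begin{equation}\label{slice}
\int_{B_r(x)}n^p(s)\le C\int_{B_{Cr}(x)}n^p(s').
\end{equation}
\end{Lem}

\begin{proof}
Take $g=c+(K^2+1)c^2/(2D)$. Then $\mathcal Q_0\ge\frac12|a|^2+|\nabla c|^2$, so $\mathcal Q_p\ge0$ for small $p$. By Lemma~\ref{signal}, the drift in \eqref{id} satisfies $[\beta]\le Cp$. Fix $p$ so small that $[\beta]\le\eta_2$, and cut off $\beta$ after time $t+4r^2$.

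Test \eqref{id} with $\psi_E$, where $E=Q_r^+(z)\cap\{r^2n\le m(z,r)\}$. Since $g'\ge1$,
\[
\int Z(s)\psi_E(s)+p\int_s^\infty\!\!\int Z\mu\psi_E\le r^{-2}\iint_EZ\le C\,m(z,r)^pr^{3-2p}.
\]
As $Z$ is comparable to $n^p$ and $\mu\le Cn$, Lemma~\ref{lin} gives \eqref{wh}.

Next, $\phi=(\psi_E-b_0/2)_+^3$ is bounded, is supported in $Q_{Cr}(z)$, and is at least $b_0^3/8$ in $Q_r(z)$. By convexity, $\mathcal L_\beta\phi\le0$ before time $t+2r^2$. Hence $\int Z\phi\,dx$ is nondecreasing until then, which proves \eqref{slice}.
\end{proof}

From now on $p$ is fixed and
\[
\sigma=3-2p\in(2,3).
\]
The constants $b_0,C_0$ refer to this $\sigma$. Chebyshev's inequality and \eqref{wh} imply
\begin{equation}\label{mono}
m(z',s)\le C(r/s)^{5/p}m(z,r)\qquad\text{if }Q_s^+(z')\subset Q_r(z).
\end{equation}
We also use the backward mean
\[
Y(z,r)=r^2\Bigl(\frac1{|Q_r^-|}\iint_{Q_r^-(z)}n^p\Bigr)^{1/p}.
\]

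\begin{Lem}\label{rh}
There is $a_0>0$ such that $\osc_{Q_r^-(z)}c\le a_0$ implies
\[
r^{1/3}\|n\|_{L^3(Q^-_{r/2}(z))}\le CY(z,r).
\]
\end{Lem}

\begin{proof}
Let $r=1$, $z=0$ and $\underline c=\inf_{Q_1^-}c$. In \eqref{id} take $q=3$ and $g=-(K^2+1)(c-\underline c)^2/D$. Then $-Ca_0\le g'\le0$. For small $a_0$ we get $\mathcal Q_3\le-\frac12(|a|^2+|\nabla c|^2)$.

Test with $\zeta^2$. Young's inequality absorbs the diffusive and chemotactic fluxes. For the transport term, apply $\|u\phi\|_2\le CU\|\nabla\phi\|_2$ to $\phi=\zeta n^{3/2}$. This gives
\[
\sup_t\int\zeta^2n^3+\iint|\nabla(\zeta n^{3/2})|^2\le C\iint(|\zeta\zeta_t|+|\nabla\zeta|^2)n^3 .
\]
By the parabolic Sobolev inequality,
\[
\|n\|_{L^5(Q_s^-)}\le C(s'-s)^{-2/3}\|n\|_{L^3(Q_{s'}^-)}\qquad(\tfrac12\le s<s'\le1).
\]
Interpolating $L^3$ between $L^p$ and $L^5$ bounds the right side by
$\frac12\|n\|_{L^5(Q^-_{s'})}+C(s'-s)^{-C}Y(0,1)$.
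The standard iteration lemma \cite[Chapter V, Lemma 3.1]{G} completes the proof.
\end{proof}

\section{Escape of cells from concentrations}\label{s4}

In this section $t_-=-4$. We use a large constant $L$, a power of two $R\ge32$, and small numbers $\xi,\delta>0$, chosen in this order. Dependence of constants on $R$ and $\xi$ is always displayed.

\subsection{A multiscale covering}
Call $(z,r)$ an \emph{event} if $t>-1$, $r\le1$ is a power of two, and $m(z,r)\ge\delta$. A \emph{source} $k$ is an event $(z_k,s_k)$ together with a radius $\lambda_k\in[4Rs_k,5Rs_k]$. We call $s_k$ its size and $\Z_k=Q_{\lambda_k}(z_k)$ its \emph{zone}. Put $P_k=Q^+_{s_k}(z_k)$.

For dyadic $r\le1$ we construct a family $\F_r$ of sources and the measure
\[
d\nu_r=\sum_{k\in\F_r}s_k|P_k|^{-1}1_{P_k}\,dz .
\]
Since $n$ is bounded, there are no events at very small scales, and there we set $\F_r=\emptyset$.

Given $\F_{r/2}$, choose a maximal $Rr$-separated set of centers $z_k$ of events of size $r$. By averaging over $[4Rr,5Rr]$, choose each $\lambda_k$ so that
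\begin{equation}\label{rim}
\nu_{r/2}\bigl(\{|d(\cdot,z_k)-\lambda_k|\le\xi r\}\bigr)\le\xi\,\nu_{r/2}(Q_{6Rr}(z_k)).
\end{equation}
Add these new sources, and delete every old source whose zone is contained in a new zone. This defines $\F_r$.

For every event $(z,s)$ with $s\le r$, we have:
\begin{itemize}
\item[(F1)] $Q_s(z)\subset\Z_k$ for some $k\in\F_r$;
\item[(F2)] $d(z,z_k)\ge Rs/2$ for every $k\in\F_r$ with $s_k<s$.
\end{itemize}
Indeed, at stage $s$ the point $z$ is within $Rs$ of a new center. The corresponding zone contains $Q_s(z)$, and also the zone of any smaller source centered within $Rs/2$ of $z$. Later, a zone is deleted only in favor of one that contains it.

In particular, distinct sources of $\F_r$ satisfy
\begin{equation}\label{sep}
d(z_k,z_l)\ge\tfrac R2\max\{s_k,s_l\}.
\end{equation}
We shall prove by induction on $r$ the linear growth bound
\begin{equation}\label{growth}
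\nu_r(Q_s(z))\le Rs\qquad\text{for all }z\text{ and all }s\le r/(8L).
\end{equation}

\subsection{The escape estimate}

\begin{Prop}\label{escape}
There are $L,C_*,\delta_0>0$, independent of $R$ and $\xi$, such that the following holds for $\delta\le\delta_0$. Let $r\le1$ be dyadic, and suppose that \eqref{growth} holds at all stages before $r$. Let $z_*=(t_*,x_*)$ satisfy $t_*>-1$ and $m(z_*,r)<\delta$. Put
\[
\rho=r/L,\qquad\mathcal G=\{k\in\F_{r/2}:P_k\subset Q_\rho(z_*)\}.
\]
Then
\begin{equation}\label{esc}
H:=\sum_{k\in\mathcal G}s_k\le\Bigl(C_*\frac{m(z_*,r)}\delta+C_R\xi+C_{R,\xi}\delta^p\Bigr)\rho .
\end{equation}
\end{Prop}

\begin{proof}
Let $\nu$ be the part of $\nu_{r/2}$ belonging to the finite family $\mathcal G$. It has mass $H$ and is carried by $Q_\rho(z_*)$. By \eqref{growth} and covering, $\nu(Q_s(z))\le CRs$ for all $z,s$. Therefore
\begin{equation}\label{tail}
\int_{d(\cdot,z)\ge s}d(\cdot,z)^{-\sigma}\,d\nu\le CRs^{1-\sigma}.
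\end{equation}

\smallskip\noindent\textbf{Step 1: Removal of the strong drift.}
Fix $C_1\ge1$ with $C_0C_1^{-\sigma}\le b_0/4$, and let $\mathcal O=Q_{C_1\rho}(z_*)\cap\{t>-1\}$. For small $\eta$, define
\[
\mathcal S=\{w\in\mathcal O:\theta(w,s)>\eta\text{ for some dyadic }s\le r/2\},\qquad\beta=b1_{\mathcal O\setminus\mathcal S}.
\]
If a cylinder $Q_s(z)$ contains a point $w\in\mathcal O\setminus\mathcal S$, then $Q_s(z)\cap\mathcal O\subset Q_{s'}(w)$, where $s'=2\min\{s,C_1\rho\}$. For $L\ge4C_1$, estimate \eqref{grad} at $w$ gives
\[
[\beta]^2\le C\bigl(\eta+(C_1/L)^\alpha\bigr)^{1/2}.
\]
Fix $\eta$ and $L$ so that $[\beta]\le\eta_\sigma$. All functions $\psi_E$ below are formed with this $\beta$.

\smallskip\noindent\textbf{Step 2: The size of the removed set.}
By Vitali's lemma there are disjoint cylinders $Q_{\rho_j}(w_j)$ such that $w_j\in\mathcal S$, $\rho_j\le r/2$ is dyadic, $\theta(w_j,\rho_j)>\eta$, and the $Q_{5\rho_j}(w_j)$ cover $\mathcal S$. They lie in $Q_r(z_*)$, and there are finitely many because $\mu$ is bounded. H\"older's inequality and \eqref{wh} give
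\begin{equation}\label{strong}
\rho_j^\sigma\le C\iint_{Q_{\rho_j}(w_j)}\mu^{1+p}\le C\,m(w_j,\rho_j)^p\rho_j^\sigma .
\end{equation}
Thus $(w_j,\rho_j)$ is an event if $\delta_0$ is small. By (F1), choose $k(j)\in\F_{r/2}$ with $Q_{\rho_j}(w_j)\subset\Z_{k(j)}$.

Let $\mathcal K$ be the set of sources so chosen. Their cylinders $P_k$ lie in $Q_{7Rr}(z_*)$, so \eqref{growth} gives
\begin{equation}\label{sumK}
\sum_{k\in\mathcal K}s_k\le C_R\rho .
\end{equation}
Moreover,
\begin{equation}\label{content}
\sum_{k(j)=k}\rho_j^\sigma\le C\iint_{\Z_k\cap Q_r(z_*)}\mu^{1+p}\le C_R\delta^ps_k^\sigma .
\end{equation}
To verify the last inequality, suppose first that $8Rs_k\le r/2$. By (F2), $(z_k,8Rs_k)$ is not an event, and we apply \eqref{wh} there. If $8Rs_k>r/2$, we apply \eqref{wh} at $(z_*,r)$.

\smallskip\noindent\textbf{Step 3: Recapture is rare.}
Set
\[
\Psi=\sum_j\psi_{Q^+_{5\rho_j}(w_j)},\qquad\Psi_k=\sum_{k(j)=k}\rho_j^\sigma\, d(\cdot,w_j)^{-\sigma}.
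\]
Lemma~\ref{lin} gives $\Psi\ge b_0$ on $\mathcal S$ and $\Psi\le C\sum_{k\in\mathcal K}\Psi_k$.

Fix $k\in\mathcal K$. Write $\nu=\nu'+\nu''$, where $\nu''$ comes from the sources $l$ with $s_l\le\xi s_k/(10R)$. By \eqref{sep}, $\nu'$ has density at most $C_{R,\xi}s_k^{-4}$.

Each source $l$ contributing to $\nu''$ was present when $k$ was created, and was not deleted. Hence $d(z_l,z_k)+5Rs_l>\lambda_k$, and $P_l\subset\{d(\cdot,z_k)\ge\lambda_k-\xi s_k\}$. By \eqref{rim} and \eqref{growth}, all of $\nu''$ except a mass $C_R\xi s_k$ lies at distance at least $\xi s_k$ from $\Z_k$. Since $w_j\in\Z_k$ when $k(j)=k$, estimates \eqref{tail} and \eqref{content} give
\begin{align*}
\int\min\{\Psi_k,1\}\,d\nu
&\le C_R\xi s_k+\sum_{k(j)=k}\rho_j^\sigma\Bigl(C_{R,\xi}s_k^{-4}(\xi s_k)^{5-\sigma}+CR(\xi s_k)^{1-\sigma}\Bigr)\\
&\le(C_R\xi+C_{R,\xi}\delta^p)s_k .
\end{align*}
Summing with \eqref{sumK},
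\begin{equation}\label{capture}
\mathcal E:=\int\min\{\Psi,1\}\,d\nu\le(C_R\xi+C_{R,\xi}\delta^p)\rho .
\end{equation}

We must also control cells that pass through several $P_k$. Let $W=\sum_{k\in\mathcal G}\psi_{P_k}$. By Lemma~\ref{lin}, \eqref{sep}, \eqref{tail} and $\sigma>2$,
\begin{equation}\label{overlap}
\int W\,d\nu\le C\sum_{k\in\mathcal G}\bigl(s_k+s_k^\sigma R(Rs_k)^{1-\sigma}\bigr)\le CH .
\end{equation}
It is essential that this constant does not depend on $R$.

\smallskip\noindent\textbf{Step 4: Comparison with the true drift.}
For small $\gamma>0$, put
\[
V=\gamma\sum_{k\in\mathcal G}s_k^{-2}1_{P_k},\qquad E=Q_\rho^+(z_*)\cap\{\rho^2n\le m(z_*,\rho)\}.
\]
Let $e\ge0$ be the bounded solution of $\mathcal L_be+Ve=\rho^{-2}1_E$ that vanishes for large $t$. Testing the density equation with $e$ on $\{t>-1\}$ and using \eqref{mono}, we get
\begin{equation}\label{dual}
\iint Vne\le\rho^{-2}\iint_En\le C\rho\,m(z_*,r).
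\end{equation}
We claim that, for $t>-1$,
\begin{equation}\label{barrier}
e\ge\underline e:=\psi_E-\frac{b_0}4-\gamma C_0W-\frac{C_0}{b_0}\Psi .
\end{equation}
In this time range, $\{\underline e>0\}\subset\mathcal O\setminus\mathcal S$. There $b=\beta$ and $\underline e\le C_0$, so
\[
\mathcal L_b\underline e+V\underline e\le\rho^{-2}1_E-C_0V+C_0V=\rho^{-2}1_E\quad\text{a.e.}
\]
The function $(\underline e-e)_+$ has bounded support. Testing with it and applying Gronwall's inequality backward in time proves \eqref{barrier}.

By \eqref{overlap}, we can fix $\gamma$, independently of $R,\xi,\delta$, so that $\nu\{\gamma C_0W>b_0/4\}\le H/4$. The set $\{C_0\Psi>b_0^2/4\}$ has $\nu$-measure at most $C\mathcal E$. Outside these two sets, $e\ge b_0/4$ in $Q_\rho(z_*)$. Also, $n\ge\delta s_k^{-2}$ on at least half of each $P_k$. Consequently
\[
\iint Vne\ge C^{-1}\delta\,(H/4-C\mathcal E).
\]
Together with \eqref{capture} and \eqref{dual}, this proves \eqref{esc}.
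\end{proof}

\subsection{The linear growth bound}
Fix a power of two $R\ge32(C_*+1)$. Then choose $\xi$ and $\delta\le\delta_0$ so that
\begin{equation}\label{choice}
C_R\xi+C_{R,\xi}\delta^p\le\frac1{200R}.
\end{equation}
Any smaller $\delta$ is also allowed.

\begin{Lem}\label{frost}
With these choices, \eqref{growth} holds for every dyadic $r\le1$.
\end{Lem}

\begin{proof}
Assume it holds at all earlier stages, and let $s\le r/(8L)$. Consider the sources $k\in\F_r$ for which $P_k$ meets $Q_s(z)$. If one of them has $s_k\ge s$, it is the only one by \eqref{sep}, and $\nu_r(Q_s(z))\le2s^5s_k^{-4}\le2s$.

Otherwise all of them are smaller than $s$ and belong to $\F_{r/2}$. For $s\le r/(16L)$ the induction hypothesis applies. For larger $s$, let $z_*$ be the center of one of them. All the $P_k$ in question lie in $Q_{8s}(z_*)\subset Q_{r/L}(z_*)$. By (F2), $(z_*,r)$ is not an event. Proposition~\ref{escape} therefore gives
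\[
\nu_r(Q_s(z))\le(C_*+1)r/L\le16(C_*+1)s\le Rs .\qedhere
\]
\end{proof}

\section{Local epsilon regularity}\label{s5}

\subsection{Small oscillation of the signal}

\begin{Prop}\label{core}
There are $\varepsilon_0,\kappa\in(0,1)$ such that every admissible quadruple with $t_-\le t_0-4r^2$ satisfies
\[
m(z_0,r)\le\varepsilon_0\quad\Longrightarrow\quad\osc_{Q^-_{\kappa r}(z_0)}c\le a_0 .
\]
\end{Prop}

\begin{proof}
Normalize $z_0=0$, $r=1$ and $t_-=-4$.

\smallskip\noindent\textbf{Step 1: An intrinsic scale.}
For $t>-2$, let $\ell(z)\in(0,1]$ be the unique root of
\[
\osc_{\overline{Q_\ell^-(z)}}c=a_0(1-\ell).
\]
The left side is jointly continuous and nondecreasing in $\ell$, so $\ell(z)$ is continuous. For a large constant $J$, call $z$ \emph{pinched} if $\ell\ge\ell(z)/2$ on $\overline{Q^-_{J\ell(z)}(z)}$. This is a closed condition.

From a point that is not pinched, we can move within this cylinder to a point where $\ell$ is less than half as large. Since $\ell$ is locally bounded below, the process stops. Thus, for $t>-1$ and $\ell(z)\le1/(8J)$,
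\begin{equation}\label{double}
\text{there is a pinched }z'\text{ with }t'\le t,\quad\ell(z')\le\ell(z),\quad d(z,z')\le2J\ell(z).
\end{equation}

Suppose such a point $z$ is itself pinched. Write $\ell=\ell(z)$ and let $s\in[4J\ell,8J\ell)$ be dyadic. Apply Lemma~\ref{rh} on cylinders of radius $\ell/2$ whose halves cover $Q^-_{J\ell/2}(z)$, and then use \eqref{wh}. We obtain
\[
\ell^{1/3}\|n\|_{L^3(Q^-_{J\ell/2}(z))}\le C_J\,m(z,s).
\]
By \eqref{osc},
\[
a_0/2\le\osc_{Q_\ell^-(z)}c\le CJ^{-\alpha}+C_J\,m(z,s).
\]
Fix $J$ with $CJ^{-\alpha}\le a_0/4$, and take $\delta\le a_0/(4C_J)$ in Section~\ref{s4}. Then $(z,s)$ is an event.

\smallskip\noindent\textbf{Step 2: A surface avoiding all zones.}
Let $r_0=1/(32R)$, $\rho=r_0/L$ and $\kappa=\rho/(64J)$. By \eqref{mono}, every event centered in $Q_{1/2}(0)$ with size at most $r_0$ has size at most $s_*$, where $s_*\to0$ as $\varepsilon_0\to0$. Also $m(0,r_0)\le C_R\varepsilon_0$. For small $\varepsilon_0$, Proposition~\ref{escape}, Lemma~\ref{frost} and \eqref{choice} give
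\[
\sum\{s_k:k\in\F_{r_0/2},\ P_k\subset Q_\rho(0)\}\le\frac{\rho}{100R}.
\]
If the zone of $k\in\F_{r_0/2}$ meets $Q_{\rho/2}(0)$, then $z_k\in Q_{1/2}(0)$. Hence $s_k\le s_*$, and $P_k\subset Q_\rho(0)$ when $\varepsilon_0$ is small. The function $d(\cdot,0)$ maps this zone into an interval of length $10Rs_k$. These intervals have total length at most $\rho/10$. Thus there is $\rho'\in(\rho/4,\rho/2)$ such that $\partial Q_{\rho'}(0)$ meets no zone of $\F_{r_0/2}$.

\smallskip\noindent\textbf{Step 3: There is no first concentration.}
We may assume $s_*\le\kappa$. Let $\mathcal P$ be the compact set of pinched points in $\overline{Q_{\rho'}(0)}$ with $\ell\le2\kappa$. Suppose it is nonempty, and let $z\in\mathcal P$ have the least time coordinate.

By Step 1, $(z,s)$ is an event for some $s\in[4J\ell(z),8J\ell(z))$, and $s\le r_0/2$. Hence $\ell(z)\le s_*\le\kappa$. By (F1) and Step 2, the connected set $Q_s(z)$ avoids $\partial Q_{\rho'}(0)$, so it lies in $Q_{\rho'}(0)$.

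Move $z$ slightly backward in time, keeping $\ell\le\frac32\ell(z)$, and apply \eqref{double}. This gives a strictly earlier pinched point in $Q_s(z)$ with $\ell\le\frac32\kappa$. It belongs to $\mathcal P$, a contradiction.

Thus $\mathcal P$ is empty. By \eqref{double}, $\ell(0)>\kappa$, which proves the proposition.
\end{proof}

\subsection{Proof of Theorem~\ref{eps}}\label{back}
We return to the solution of \eqref{sys}.

\begin{Lem}\label{sup}
If $2r^2\le t<T$, $\osc_{Q_r^-(z)}c\le a_0$ and $Y(z,r)\le1$, then
\[
r^2n\le CY(z,r),\qquad r(|\nabla c|+|u|)\le C\qquad\text{in }\overline{Q^-_{r/8}(z)} .
\]
\end{Lem}

\begin{proof}
By Jensen's inequality, $Y=Y(z,r)\le CM/r$. Evaluate \eqref{oseen} at a point of $Q^-_{r/4}(z)$. By Lemma~\ref{rh}, the integral over distances below $r/4$ is at most $CY$. The rest is at most $CM/r$, and the initial term is at most $C\|u_0\|_3/r$. Hence $r|u|\le C$ in $Q^-_{r/4}(z)$.

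Rescale to $r=1$ and use interior estimates \cite[Chapters III--IV]{LSU} on successively smaller cylinders. Since $\mu$ is bounded in $L^3$, $c$ is bounded in $W_3^{1,2}$ and $\nabla c$ in $L^{15/2}$. The drift $u+b$ is therefore bounded in $L^{15/2}$, with $15/2>5$. Local boundedness for the density equation gives $\sup n\le C\|n\|_{L^3}\le CY$. The signal equation then bounds $\nabla c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{eps}]
Consider the solution stopped at some $t_1\in[t,T)$, and let $4s^2\le t$. By \eqref{wh}, $Y(z,\kappa s)\le Cm(z,s)$. Decrease $\varepsilon_0$ so that $C\varepsilon_0\le1$. Proposition~\ref{core} and Lemma~\ref{sup} show that
\begin{equation}\label{medreg}
m(z,s)\le\varepsilon_0\ \Longrightarrow\ s^2n\le Cm(z,s),\quad s(|\nabla c|+|u|)\le C\quad\text{in }\overline{Q^-_{\kappa s/8}(z)} .
\end{equation}
Now take $t_1=t$ and $s=r/2$. On $Q_s^+(z)$ the stopped density equals $(e^{\tau\Delta}n(t))(y)$, with $r^2/2<\tau<3r^2/4$ and $|y-x|<r/2$. Comparing the Gaussian kernels bounds this by $C(e^{r^2\Delta}n(t))(x)$. Thus $m(z,s)\le C\mathcal M$, and \eqref{medreg} applies for small $\varepsilon_*$.
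\end{proof}

\section{Proofs of the main results}\label{s6}

\subsection{The size of the singular set}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\varrho(z)=\sqrt{T-t}$. For a small constant $\varepsilon_1>0$, let
\[
\B=\{z:0<t<T,\ (T-t)n(z)\ge\varepsilon_1\}.
\]
We work at times close to $T$ and at radii small compared with $\sqrt T$. Since $p<1$, the function $\tau^{-p}$ is integrable at zero. Hence
\begin{equation}\label{Ysmall}
Q_r^-(z)\cap\B=\emptyset\quad\Longrightarrow\quad Y(z,r)\le C\varepsilon_1\le1 .
\end{equation}

\smallskip\noindent\textbf{Step 1: Regularity away from $\B$.}
We claim that
\begin{equation}\label{away}
Q_\rho^-(T,x)\cap\B=\emptyset\ \Longrightarrow\ n+|\nabla c|^2+|u|^2\le C\rho^{-2}\quad\text{in }Q^-_{\rho/4}(T,x).
\end{equation}
Suppose $n>64\rho^{-2}$ somewhere in $Q^-_{\rho/2}(T,x)$. Apply the doubling argument to $n^{-1/2}$. It gives a point $z$ with $n(z)=\ell^{-2}$ such that $Q_\ell^-(z)\subset Q^-_\rho(T,x)$ and $n\le4\ell^{-2}$ in $Q_\ell^-(z)$.

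By \eqref{osc} with radii $\kappa_1\ell$ and $\sqrt{\kappa_1}\,\ell$, we have $\osc_{Q^-_{\kappa_1\ell}(z)}c\le a_0$ for a constant $\kappa_1$ independent of $\varepsilon_1$. Lemma~\ref{sup} and \eqref{Ysmall} give $\kappa_1^2\le C\varepsilon_1$, which is false for small $\varepsilon_1$. Thus $n\le64\rho^{-2}$ in $Q^-_{\rho/2}(T,x)$. Another application of \eqref{osc} and Lemma~\ref{sup} proves \eqref{away}.

\smallskip\noindent\textbf{Step 2: Every point of $\B$ has a predecessor.}
We claim that there is $J_1$ such that, for each $z\in\B$ close enough to time $T$, the open cylinder $Q^-_{J_1\varrho(z)}(z)$ meets $\B$.

Otherwise $n\le\varepsilon_1\varrho^{-2}$ in that cylinder, where $\varrho=\varrho(z)$. For $1\le J_0\le J_1$, \eqref{osc} gives
\[
\osc_{Q^-_{J_0\varrho}(z)}c\le C(J_0/J_1)^\alpha+C\varepsilon_1J_1^2 .
\]
If the right side is at most $a_0$, Lemma~\ref{sup} and \eqref{Ysmall} give $\varrho^2n(z)\le C\varepsilon_1J_0^{-2}$. Choose $J_0$ large, then $J_1$ large, and then $\varepsilon_1$ small. This contradicts $z\in\B$. From now on $\varepsilon_1$ is fixed.

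\smallskip\noindent\textbf{Step 3: Finite total length.}
For $j\ge j_0$, with $j_0$ large, put
\[
r_j=2^{-j},\qquad\B_j=\{z\in\B:r_j\le\varrho(z)\le2r_j\}.
\]
Choose a maximal $r_j$-separated set $\{(t_{ji},x_{ji})\}_i$ in $\B_j$, and let $N_j$ be its cardinality. We show that
\begin{equation}\label{length}
\sum_{j\ge j_0}N_jr_j\le CM .
\end{equation}
Fix $j_1$ and stop the solution at $t_1\in(T-r_{j_1}^2/2,T)$. Let $j_0\le j\le j_1$ and $z\in\B_j$. Since $r_j^2n(z)\ge\varepsilon_1/4$, \eqref{medreg} implies $m(z,r_j/4)\ge C^{-1}$. The cylinder $Q^+_{r_j/4}(z)$ lies before time $t_1$. By \eqref{slice} in $Q_{2r_j}(z)$,
\[
\int_{B_{Cr_j}(x)}n^p(t_1)\ge C^{-1}r_j^{3-2p}.
\]
For a small constant $\gamma_1$, at least half of this lower bound comes from $\{n(t_1)\ge\gamma_1r_j^{-2}\}$. For fixed $j$, the balls $B_{Cr_j}(x_{ji})$ have bounded overlap. Summing a geometric series gives
\[
\sum_{j=j_0}^{j_1}N_jr_j\le C\int n^p(t_1)\sum_{j:\ \gamma_1r_j^{-2}\le n(t_1)}r_j^{-2(1-p)}\,dx\le C\int n(t_1)\,dx=CM .
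\]
Letting $j_1\to\infty$ proves \eqref{length}.

\smallskip\noindent\textbf{Step 4: Covering the singular set.}
Let $J_2=2J_1+2$. For $k\ge j_0$, define
\[
\Omega_k=\bigcup_{j\ge k}\bigcup_iB_{J_2r_j}(x_{ji}),\qquad L_k=\sum_{j\ge k}N_jr_j .
\]
By \eqref{length}, $L_k\to0$. Every point $(t,x)\in\B_j$, $j\ge k$, satisfies $B_{2J_1r_j}(x)\subset\Omega_k$. By \eqref{away}, $\Sigma\subset\overline{\Omega_k}$.

Let $O$ be a connected component of $\Omega_k$. Take the least $j\ge k$ for which $\B_j$ has points above $O$. These points form a compact set; let $z$ be an earliest one. Its predecessor $z'$ from Step 2 lies above $O$ and is strictly earlier. Hence $\varrho(z')>2r_k$. Since
\[
\varrho(z')^2\le(1+J_1^2)\varrho(z)^2\le4J_2^2r_j^2,
\]
we obtain $J_2r_j\ge r_k$. Thus the sum $L(O)$ of the radii of the balls forming $O$ is at least $r_k$.

Take a $10J_2r_k$-separated subset of $O$ with at least two points. Around each of them, a path in $O$ crosses the ball of radius $J_2r_k$. The constituent balls meeting that ball therefore have total diameter at least $J_2r_k$. No constituent ball is counted for two different points. So the subset has at most $CL(O)/r_k$ elements. As $L(O)\ge r_k$, it follows that $O$ is covered by $CL(O)/r_k$ balls of radius $r_k/2$.

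Summing over the components gives $r_kN(r_k)\le CL_k\to0$. By monotonicity, $rN(r)\to0$.

This covering also shows that $\Omega_k$ is bounded, so the closed set $\Sigma$ is compact. By \eqref{away}, the solution is bounded up to time $T$ outside a large ball. If $\Sigma$ were empty, a finite cover of that ball would bound the solution everywhere, contradicting $T<\infty$.
\end{proof}

\subsection{The last possible blow-up time}

\begin{proof}[Proof of Corollary~\ref{leray}]
Let $M^2/\varepsilon_*^2\le t<T$ and $r=\sqrt t$. Then $\mathcal M\le M/\sqrt t\le\varepsilon_*$ at every $x$. Theorem~\ref{eps} gives the stated bounds, and they exclude a finite $T>M^2/\varepsilon_*^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKL} J. Ahn, K. Kang and J. Lee, \emph{Global existence in planar chemotaxis--Navier--Stokes systems with signal consumption}, arXiv:2612.19571.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm. Pure Appl. Math. 35 (1982).
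\bibitem{CL} X. Cao and J. Lankeit, \emph{Global classical small-data solutions for a three-dimensional chemotaxis Navier--Stokes system involving matrix-valued sensitivities}, Calc. Var. Partial Differential Equations 55 (2016).
\bibitem{CLWW} X. Chen, S. Li, L. Wang and W. Wang, \emph{Hausdorff measure for the singularity set of the 3D chemotaxis--Navier--Stokes equations}, arXiv:2312.11224.
\bibitem{CLW} X. Chen, S. Li and W. Wang, \emph{Partial regularity of solutions to the 3D chemotaxis--Navier--Stokes equations at the first blow-up time}, arXiv:2207.04870.
\bibitem{DM} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana 16 (2000).
\bibitem{Fuest} M. Fuest, \emph{Upper estimates for the Hausdorff dimension of the temporal singular set in chemotaxis-fluid systems}, arXiv:2402.16582.
\bibitem{G} M. Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
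\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{LW} J. Lankeit and M. Winkler, \emph{A generalized solution concept for the Keller--Segel system with logarithmic sensitivity: global solvability for large nonradial data}, NoDEA 24 (2017).
\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. 63 (1934).
\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007).
\bibitem{QX} Z. Qian and G. Xi, \emph{Parabolic equations with singular divergence-free drift vector fields}, J. London Math. Soc. 100 (2019).
\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012).
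\bibitem{SWY1} F. Shi, W. Wang and G. Yang, \emph{Global regularity for the chemotaxis--Stokes system with signal consumption in $\R^3$}, arXiv:2609.35204.
\bibitem{SWY2} F. Shi, W. Wang and G. Yang, \emph{Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension}, arXiv:2612.03707.
\bibitem{Tao} Y. Tao, \emph{Boundedness in a chemotaxis model with oxygen consumption by bacteria}, J. Math. Anal. Appl. 381 (2011).
\bibitem{Tuval} I. Tuval, L. Cisneros, C. Dombrowski, C. W. Wolgemuth, J. O. Kessler and R. E. Goldstein, \emph{Bacterial swimming and oxygen transport near contact lines}, Proc. Natl. Acad. Sci. USA 102 (2005).
\bibitem{W1} M. Winkler, \emph{Large-data global generalized solutions in a chemotaxis system with tensor-valued sensitivities}, SIAM J. Math. Anal. 47 (2015).
\bibitem{W2} M. Winkler, \emph{Boundedness and large time behavior in a three-dimensional chemotaxis-Stokes system with nonlinear diffusion and general sensitivity}, Calc. Var. Partial Differential Equations 54 (2015).
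\bibitem{XO} C. Xue and H. G. Othmer, \emph{Multiscale models of taxis-driven patterning in bacterial populations}, SIAM J. Appl. Math. 70 (2009).
\end{thebibliography}

\end{document}
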